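\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\mathrm{\arabic*})$}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\AS}[1]{[\,#1\,)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[Interpolation of Witt vectors and Kato homology]{Interpolation of Witt vectors and the $0$-th Kato homology group}
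\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiranouchi and Sugiyama determined the $0$-th Kato homology group with $p$-power coefficients in characteristic $p$, for smooth projective varieties over finite fields and for products of curves over local and global fields.
We give a short proof of their theorem which uses no class field theory: the Chinese remainder theorem on an affine curve moves every class to a prescribed closed point.
Galois descent then extends the theorem to all proper geometrically integral schemes over any field of finite $p$-rank.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Fix a prime $p$ and an integer $r\ge 1$. To a field $K$ of characteristic $p$, Kato attaches the Galois cohomology groups
\[
H^{n+1}_{p^r}(K) := H^1(K, W_r\Omega^n_{K^{\sep},\log}) \qquad (n\ge 0).
\]
The first two are $H^1(K,\Z/p^r)$ and the $p^r$-torsion $\Br(K)[p^r]$ of the Brauer group.

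Now take an integer $s\ge 0$, a field $F$ of characteristic $p$ with $[F:F^p]\le p^s$, and a proper scheme $f\colon X\to \Spec(F)$.
The groups attached to the residue fields of $X$ form a complex (\cite[Prop.~1.7]{Kat86}), whose homology in degree zero is the \textbf{$0$-th Kato homology group}
\[
KH_0^{(s)}(X,\Z/p^r) := \Coker\left(\partial\colon \bigoplus_{\eta\in X_1}H^{s+2}_{p^r}(F(\eta))\to \bigoplus_{x\in X_0}H^{s+1}_{p^r}(F(x))\right).
\]
Kato's complex is covariant for proper morphisms (cf.~\cite[Sect.~2]{JS09}). In particular, the sum of the corestrictions $\Cor_{F(x)/F}$ defines
\[
f_\ast\colon KH_0^{(s)}(X,\Z/p^r)\to KH_0^{(s)}(\Spec(F),\Z/p^r) = H^{s+1}_{p^r}(F).
\]
The purpose of this note is to give a direct proof of the following theorem of Hiranouchi and Sugiyama.

\begin{thm}[{\cite[Thm.~1.1]{HS25a}}]
\label{thm:main}
Assume that $X$ is smooth, projective and geometrically irreducible over $F$.
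\begin{enumerate}
\item For a finite field $F$, the group $KH_0^{(s)}(X,\Z/p^r)$ vanishes when $s\ge 1$, and $f_\ast$ is bijective when $s=0$.
\item For a local or global field $F$, the group $KH_0^{(s)}(X,\Z/p^r)$ vanishes when $s\ge 2$. When $s=1$, the map $f_\ast$ is bijective provided that $X$ is a product of curves, each having an $F$-rational point.
\end{enumerate}
\end{thm}

The proof in \cite{HS25a} writes the Kato homology group as a quotient of the Mackey product of $W_r$ with a higher Chow group, and then treats the three kinds of fields separately.
It uses unramified class field theory over finite fields, class field theory and semi-stable reduction for curves over local fields, Kato's Hasse principle for curves over global fields, and a decomposition into Somekawa $K$-groups for products of curves.

None of these is needed here. We show that, for \emph{any} closed point $o$ of a proper connected scheme $X$, the natural map
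\[
i_o\colon H^{s+1}_{p^r}(F(o))\to KH_0^{(s)}(X,\Z/p^r)
\]
is surjective (Proposition~\ref{prop:move}).
A class at a point $x$ is given by a Witt vector and a Milnor symbol.
We lift the Milnor symbol to a curve joining $x$ to $o$, which creates finitely many unwanted zeros and poles.
The curve becomes affine once $o$ is removed, so the Witt vector has a lift which is regular away from $o$ and vanishes at the unwanted points.
The resulting class has residues only at $x$ and $o$.
Since $f_\ast\circ i_o = \Cor_{F(o)/F}$ is bijective when $o$ is rational or $F$ is finite, both isomorphisms of Theorem~\ref{thm:main} follow.

This proof occupies Sections~\ref{sec:symbol} and~\ref{sec:KH}.
In Section~\ref{sec:descent}, which is not needed for it, we remove the remaining hypotheses.

\begin{thm}
\label{thm:general}
For every field $F$ of characteristic $p$ with $[F:F^p]\le p^s$, and every proper geometrically integral scheme $X$ over $F$, the map
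$f_\ast\colon KH_0^{(s)}(X,\Z/p^r)\to H^{s+1}_{p^r}(F)$
is bijective.
\end{thm}

We also obtain the degree zero parts, with coefficients in $\Z/p^r$, of Kato's conjectures over local and global fields (Corollaries~\ref{cor:local} and~\ref{cor:global}). In \cite[Sect.~4]{HS25a} these are proved for certain products of curves.

Several earlier results are closely related.
The isomorphism over a finite field is contained in a theorem of Jannsen and Saito (\cite[Thm.~0.3]{JS09}), whose method also rests on a vanishing property of affine varieties.
For a smooth projective curve over a local field, Kato and Saito \cite{KS83} proved $H^2(X,W_r\Omega^2_{X,\log})\simeq \Z/p^r$, and Krishna, Rathore and Sadhukhan \cite{KRS23} constructed such an isomorphism compatible with the closed points.
For primes $l\ne p$, Hiranouchi and Sugiyama \cite{HS25b} proved an analogue of Theorem~\ref{thm:main} for smooth projective varieties with a zero-cycle of degree one (see also \cite{HS26}, which treats higher Chow groups by Poincar\'e duality).
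Two steps below, the reduction to a curve and the use of surjective transfer maps, have counterparts in \cite{HS25b}.
That paper concludes by extending the base field and using the divisibility of Jacobians. Here the Chinese remainder theorem takes the place of that argument.

\subsection*{Notation}
All fields have characteristic $p$.
\textbf{Local} and \textbf{global fields} are the finite extensions of $\mathbb{F}_p((t))$ and of $\mathbb{F}_p(t)$, respectively.
We put $G_K = \Gal(K^{\sep}/K)$, and $K_n^M(K)$ is the Milnor $K$-group.
For a scheme $X$ of finite type over $F$, the set $X_j$ consists of the points whose closure has dimension $j$, and $F(x)$ is the residue field of $x\in X$.

\section{Symbols}
\label{sec:symbol}
The material in this section is standard (cf.~\cite{Kat82}, \cite[Sect.~1]{Kat86}).
We take the definitions of the corestriction and residue maps from \cite[Sect.~0.7]{JSS14} and derive from them the three lemmas we need.

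\subsection*{Artin-Schreier-Witt symbols}
As in Kato's construction of his complex, we use the Bloch-Gabber-Kato isomorphism $K_n^M(K^{\sep})/p^r\simeq W_r\Omega^n_{K^{\sep},\log}$ (\cite[Cor.~2.8]{BK86}) to write
\[
H^{n+1}_{p^r}(K) = H^1(K, K_n^M(K^{\sep})/p^r).
\]
Let $\wp$ be Frobenius minus the identity on $W_r$.
For $\ba\in W_r(K)$, choose $\bw\in W_r(K^{\sep})$ with $\wp(\bw) = \ba$, and define $\chi_{\ba}\colon G_K\to\Z/p^r$ by $\chi_{\ba}(\sigma) = \sigma\bw-\bw$.
For $\bb\in K_n^M(K)$, the \textbf{symbol}
\[
\AS{\ba,\bb}_K\in H^{n+1}_{p^r}(K)
\]
is the class of the cocycle $\sigma\mapsto \chi_{\ba}(\sigma)\,\bb$. It is additive in each variable. We use two classical facts.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item The $p$-cohomological dimension of $G_K$ is at most $1$ (\cite[Prop.~6.5.10]{NSW08}). Hence $H^1(K,-)$ is right exact on $p$-primary torsion modules.
\item For $r=1$, there is a surjective homomorphism
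\[
\Omega_K^n\to H^{n+1}_p(K);\quad a\dlog b_1\wedge\cdots\wedge\dlog b_n\mapsto \AS{a,\{b_1,\ldots,b_n\}}_K.
\]
It is given by the connecting map of the exact sequence $0\to\Omega^n_{\log}\to\Omega^n\to\Omega^n/\mathrm{d}\Omega^{n-1}\to 0$ over $K^{\sep}$ (\cite[Sect.~1, Lem.~2]{CSS83}, \cite{Kat82}).
\end{enumerate}

\begin{lem}
\label{lem:symbol}
Suppose that $K = K^p(b_1,\ldots,b_s)$ with $b_i\in K^\times$, and put $\bb = \{b_1,\ldots,b_s\}$ $($so $\bb=1\in\Z$ if $s=0)$.
Then every element of $H^{s+1}_{p^r}(K)$ equals $\AS{\ba,\bb}_K$ for some $\ba\in W_r(K)$.
In particular, $H^{s+1}_{p^r}(K) = 0$ if $[K:K^p]<p^s$.
\end{lem}
\begin{proof}
Put $H = H^{s+1}_{p^r}(K)$, and let $H'$ be the subgroup formed by the symbols $\AS{\ba,\bb}_K$.
By (a), we have $H/pH = H^{s+1}_p(K)$, and the image of $\AS{\ba,\bb}_K$ there is $\AS{a_0,\bb}_K$, where $a_0$ is the first component of $\ba$.
The $K$-vector space $\Omega_K^s$ is spanned by $\dlog b_1\wedge\cdots\wedge\dlog b_s$, so (b) gives $H = H'+pH$.
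Hence $H = H'+p^rH = H'$.
If $[K:K^p]<p^s$, we can take $b_s = 1$, and then $\bb = 0$.
\end{proof}

\subsection*{Corestriction maps}
Let $L/K$ be a finite extension. Computing $[L:K^p]$ in two ways gives
\begin{equation}
\label{eq:rank}
[L:L^p] = [K:K^p].
\end{equation}
The map $\Cor_{L/K}\colon H^{n+1}_{p^r}(L)\to H^{n+1}_{p^r}(K)$ is induced by the norm of Milnor $K$-theory on the coefficients, and is transitive in towers.
For $L/K$ separable, it is the usual corestriction of Galois cohomology.
For $L/K$ purely inseparable, we have $G_L = G_K$, and applying the norm to the defining cocycle gives
\begin{equation}
\label{eq:proj}
\Cor_{L/K}\AS{\ba,\bb}_L = \AS{\ba,N_{L/K}(\bb)}_K \qquad (\ba\in W_r(K),\ \bb\in K_n^M(L)).
\end{equation}

\begin{lem}
\label{lem:cor}
If $[K:K^p]\le p^s$, then $\Cor_{L/K}\colon H^{s+1}_{p^r}(L)\to H^{s+1}_{p^r}(K)$ is surjective for every finite extension $L/K$.
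\end{lem}
\begin{proof}
By transitivity and \eqref{eq:rank}, we may assume that $L/K$ is either separable or purely inseparable of degree $p$.

In the first case, put $M = K_s^M(K^{\sep})/p^r$. Shapiro's lemma identifies $\Cor_{L/K}$ with the map on $H^1(K,-)$ induced by the surjection $\Z[G_K/G_L]\otimes M\to M$, and (a) applies.

In the second case, $L = K(c)$ with $b_1 := c^p\in K\smallsetminus K^p$. Choose $b_2,\ldots,b_s\in K^\times$ with $K = K^p(b_1,\ldots,b_s)$.
Since $N_{L/K}\{c,b_2,\ldots,b_s\} = \{b_1,\ldots,b_s\}$, Lemma~\ref{lem:symbol} and \eqref{eq:proj} give the surjectivity.
\end{proof}

\subsection*{Residue maps}
Let $\cO$ be an excellent discrete valuation ring with fraction field $K$ and residue field $k$, where $[k:k^p]\le p^s$.
The tame symbol $\partial\colon K_{s+1}^M(K)\to K_s^M(k)$ kills symbols of units, and sends $\{t,b_1,\ldots,b_s\}$ to $\{\bar b_1,\ldots,\bar b_s\}$ for a uniformizer $t$ and units $b_i$.
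Let $K^{\mathrm{h}}$ and $K^{\sh}$ be the fraction fields of the henselization and of the strict henselization $\cO^{\sh}$.
Kato's \textbf{residue map} $\partial$ is the composite
\[
H^{s+2}_{p^r}(K)\to H^{s+2}_{p^r}(K^{\mathrm{h}}) \xleftarrow{\ \simeq\ } H^1(k,K_{s+1}^M(K^{\sh})/p^r)\to H^{s+1}_{p^r}(k)
\]
of the restriction, the inverse of the inflation, and the map induced by the tame symbol of $K^{\sh}$.

\begin{lem}
\label{lem:res}
For $\ba\in W_r(\cO)$ with reduction $\bar\ba\in W_r(k)$, and for $\bb\in K_{s+1}^M(K)$, we have
$\partial\AS{\ba,\bb}_K = \AS{\bar\ba,\partial\bb}_k$.
\end{lem}
\begin{proof}
As $\wp\colon W_r\to W_r$ is a finite \'etale covering, the equation $\wp(\bw) = \ba$ has a solution in $W_r(\cO^{\sh})$.
Over $K^{\mathrm{h}}$, the character $\chi_{\ba}$ is therefore inflated from $\chi_{\bar\ba}$, and $\AS{\ba,\bb}$ is inflated from the cocycle $\sigma\mapsto\chi_{\bar\ba}(\sigma)\,\bb$ on $G_k$.
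The tame symbol takes this cocycle to $\sigma\mapsto\chi_{\bar\ba}(\sigma)\,\partial\bb$.
\end{proof}

\section{Kato homology}
\label{sec:KH}
From now on $[F:F^p]\le p^s$, and $X$ is proper over $F$.
By \eqref{eq:rank}, the lemmas above apply to all finite extensions of $F$.
For $x\in X_0$, let
\[
i_x\colon H^{s+1}_{p^r}(F(x))\to KH_0^{(s)}(X,\Z/p^r)
\]
be induced by the inclusion of the summand at $x$. Thus $f_\ast\circ i_x = \Cor_{F(x)/F}$.
If $\pi\colon C\to X$ is the normalization of an integral closed curve in $X$, and $\omega\in H^{s+2}_{p^r}(F(C))$, then the definition of Kato's differential gives the relation
\begin{equation}
\label{eq:relation}
\sum_{R\in C_0} i_{\pi(R)}\left(\Cor_{F(R)/F(\pi(R))}(\partial_R\,\omega)\right) = 0,
\end{equation}
where $\partial_R$ is the residue map for $\cO_{C,R}$.

\subsection*{Moving to one point}

\begin{prop}
\label{prop:move}
If $X$ is connected, then $i_o$ is surjective for every $o\in X_0$.
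\end{prop}
\begin{proof}
The images of the maps $i_x$ generate $KH_0^{(s)}(X,\Z/p^r)$, so we have to show that they all coincide.
As $X$ is connected, it is enough to prove $\operatorname{Im}(i_x)\subset\operatorname{Im}(i_o)$ whenever $x$ and $o$ are distinct closed points of one irreducible component $Y$ of $X$.

Over an algebraically closed field, any two points of an irreducible variety lie on an irreducible curve (\cite[Sect.~6, Lemma]{Mum70}).
Applying this to a component of $Y\otimes_F\overline{F}$ which maps onto $Y$, we find an integral closed curve in $X$ through $x$ and $o$.
Let $C$ be its normalization, and choose $P,Q\in C_0$ above $x,o$, respectively.
The divisor $Q$ is ample, so $C\smallsetminus\{Q\} = \Spec(A)$ is affine.

Take $\alpha\in H^{s+1}_{p^r}(F(x))$. By Lemmas~\ref{lem:cor} and~\ref{lem:symbol}, we can write
\[
\alpha = \Cor_{F(P)/F(x)}(\beta),\qquad \beta = \AS{\bar\ba,\{\bar b_1,\ldots,\bar b_s\}}_{F(P)}.
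\]
Lift each $\bar b_i$ to $b_i\in\cO_{C,P}^\times$, choose a uniformizer $t$ at $P$, and put $\bb = \{t,b_1,\ldots,b_s\}$.
Let $S$ be the finite set of zeros and poles of $t,b_1,\ldots,b_s$ other than $P$ and $Q$.
The Chinese remainder theorem in $A$, applied to each of the $r$ components, provides $\ba\in W_r(A)$ with
\[
\ba(P) = \bar\ba,\qquad \ba(R) = 0\quad\text{for all } R\in S.
\]
Put $\omega = \AS{\ba,\bb}_{F(C)}$. At every closed point $R\ne Q$, Lemma~\ref{lem:res} gives
\[
\partial_R\,\omega = \AS{\ba(R),\partial_R\bb}_{F(R)}.
\]
This is $\beta$ for $R = P$. It is zero for $R\in S$, where $\ba(R) = 0$, and at the remaining points, where $\partial_R\bb = 0$.
Hence \eqref{eq:relation} reads
\[
i_x(\alpha) + i_o\left(\Cor_{F(Q)/F(o)}(\partial_Q\,\omega)\right) = 0,
\]
and $i_x(\alpha)$ lies in the image of $i_o$.
\end{proof}

\subsection*{Finite, local and global fields}

\begin{cor}
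\label{cor:iso}
Let $X$ be connected and $o\in X_0$. Assume either that $F(o) = F$, or that $F$ is finite and $s = 0$.
Then $i_o$ and $f_\ast$ are bijective.
\end{cor}
\begin{proof}
Since $i_o$ is surjective, it suffices to see that $f_\ast\circ i_o = \Cor_{F(o)/F}$ is bijective.
In the first case, this map is the identity.
In the second, it is a surjection (Lemma~\ref{lem:cor}) between groups of order $p^r$, because the absolute Galois group of a finite field is $\widehat{\Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $[F:F^p] = 1$ for a finite field, and $[F:F^p] = p$ for a local or global field.
In the ranges where vanishing is asserted, \eqref{eq:rank} and Lemma~\ref{lem:symbol} therefore give $H^{s+1}_{p^r}(F(x)) = 0$ for all $x\in X_0$, and so $KH_0^{(s)}(X,\Z/p^r) = 0$.
A product of curves with rational points has a rational point, so the two isomorphisms are cases of Corollary~\ref{cor:iso}.
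\end{proof}

\section{Schemes without rational points}
\label{sec:descent}
In this section, $X$ is proper and geometrically integral over $F$.

\subsection*{Galois descent}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The smooth locus of $X$ is non-empty, so $X(E)\neq\emptyset$ for some finite Galois extension $E/F$.
Put $G = \Gal(E/F)$ and $M = K_s^M(F^{\sep})/p^r$. There is an exact sequence of $G_F$-modules
\[
\bigoplus_{\sigma\in G}\Z[G]\otimes M\to \Z[G]\otimes M\to M\to 0,
\]
where the first map is right multiplication by $\sigma-1$ on the summand indexed by $\sigma$.
By (a) and Shapiro's lemma, $\Cor_{E/F}$ induces an isomorphism on the coinvariants
\begin{equation}
\label{eq:coinv}
H^{s+1}_{p^r}(E)_G\xrightarrow{\ \simeq\ }H^{s+1}_{p^r}(F)
\end{equation}
(cf.~\cite[Prop.~3.3.11]{NSW08}).

The push-forward along $j\colon X_E := X\otimes_FE\to X$ is given by the corestrictions of the residue fields.
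It is $G$-invariant, and it is surjective by Lemma~\ref{lem:cor}. Consider
\[
KH_0^{(s)}(X_E,\Z/p^r)_G\xrightarrow{\ j_\ast\ }KH_0^{(s)}(X,\Z/p^r)\xrightarrow{\ f_\ast\ }H^{s+1}_{p^r}(F).
\]
Corollary~\ref{cor:iso} over $E$ gives a $G$-equivariant isomorphism $KH_0^{(s)}(X_E,\Z/p^r)\simeq H^{s+1}_{p^r}(E)$.
By transitivity of the corestriction, it identifies the composite above with \eqref{eq:coinv}.
As $j_\ast$ is surjective, $f_\ast$ is bijective.
\end{proof}

\subsection*{Local fields}
Let $F$ be a local field with residue field $k$, and let $\sX$ be a proper flat model of $X$ over the valuation ring, with special fiber $X_k$.
For regular $\sX$, the next statement is the degree zero part of \cite[Conj.~5.1]{Kat86}.

\begin{cor}
\label{cor:local}
The residue map $\Delta_0\colon KH_0^{(1)}(X,\Z/p^r)\to KH_0^{(0)}(X_k,\Z/p^r)$ is bijective.
\end{cor}
\begin{proof}
Take $x\in X_0$. Let $y\in (X_k)_0$ be its specialization, and let $k'$ be the residue field of the local field $F(x)$. By definition,
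\[
\Delta_0\circ i_x = i_y\circ\Cor_{k'/k(y)}\circ\,\partial .
\]
Here $\partial\colon\Br(F(x))[p^r]\to H^1(k',\Z/p^r)$ is bijective, by the classical computation of the Brauer group of a local field.
The scheme $X_k$ is connected by Zariski's connectedness theorem, so the other two maps on the right are bijective by Corollary~\ref{cor:iso} and its proof.
Since $i_x$ is surjective, $\Delta_0$ is bijective.
\end{proof}

\subsection*{Global fields}
Let $F$ be a global field. For a place $v$ with completion $F_v$, put $X_v = X\otimes_FF_v$.
For smooth projective $X$, the next statement is the degree zero part of \cite[Conj.~0.4]{Kat86}.

\begin{cor}
\label{cor:global}
The following sequence is exact:
\[
0\to KH_0^{(1)}(X,\Z/p^r)\to\bigoplus_v KH_0^{(1)}(X_v,\Z/p^r)\to\Z/p^r\to 0.
\]
\end{cor}
\begin{proof}
Corestriction commutes with base change to $F_v$. Theorem~\ref{thm:general} for $X$ and for each $X_v$ therefore identifies this sequence with
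\[
0\to\Br(F)[p^r]\to\bigoplus_v\Br(F_v)[p^r]\to\Z/p^r\to 0,
\]
which is exact by the Hasse-Brauer-Noether theorem.
\end{proof}

\end{document}
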